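\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{pro}[defi]{Proposition}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{lmm}[defi]{Lemma}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{remark}
\newtheorem{rmk}[defi]{Remark}

\newcommand{\K}{\mathbb{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eB}{\check{\mathcal{B}}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Fib}{Fib}
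\DeclareMathOperator{\ori}{or}

\title{Boardman--Vogt resolutions of Hopf cooperads and cobimodules\\ with arbitrary unary operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campos, Ducoulombier and Idrissi constructed fibrant Boardman--Vogt resolutions of Hopf $\Lambda$-cobimodules over 1-reduced Hopf $\Lambda$-cooperads, and identified them with bar constructions. We remove the hypothesis on arity one altogether: the cooperads need not be reduced, connected, conilpotent or of finite type. Our resolution consists of the polynomial forms on a cubical complex of trees whose cocompositions have finite rank. It is cofree as a graded object, and it is quasi-isomorphic to an extended bar-cobar construction. The same method gives strict Hopf models for simplicial operads and bimodules of finite type whose spaces of unary operations are disconnected.
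\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Embedding calculus describes many spaces of embeddings through derived mapping spaces of operads or of operadic bimodules. Spaces of string links are one example~\cite{Duc18}. To compute such a mapping space rationally, one passes to Hopf cooperads, that is, to cooperads in commutative differential graded algebras~\cite{Fre17}. One then needs a resolution which is fibrant, is cofree as a graded cooperad, and still has a commutative product. Fresse--Turchin--Willwacher~\cite{FTW17} obtained one by dualizing the Boardman--Vogt construction~\cite{BV73,BM06}. Campos--Ducoulombier--Idrissi~\cite[Sections 6 and 7]{CDI21} treated Hopf $\Lambda$-cobimodules. They give a fibrant resolution, express it as the bar construction of its primitive elements, and compare it with the bar-cobar construction.

Both resolutions are built for 1-reduced cooperads, whose component of arity one is the ground field. This excludes framed little disks, and several authors have weakened the hypothesis. Fresse~\cite{Fre18} developed the homotopy theory of \emph{conilpotent} Hopf cooperads, and showed that they model the simplicial operads of finite type with a \emph{connected} space of unary operations. Willwacher extended these results to bimodules, under the same conditions~\cite{Wil24b}. In the conilpotent setting he also gave a $W$ construction for Hopf cooperads with unary operations and their right comodules~\cite{Wil24a}. Homotopy cooperads have been strictified with $W$ constructions by Khoroshkin--Willwacher~\cite{KW17}, who use completed tensor products, and by Fresse--Guerra~\cite{FG20}, who assume that arity one is trivial.

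Conilpotence is a real restriction. In a conilpotent cochain coalgebra, $H^0$ is a subcoalgebra, so it is conilpotent too. The coalgebra of functions on a nontrivial finite group is not. Hence the little $n$-disks operad framed by $\mathrm{O}(n)$ has no conilpotent model, and its cohomology has no conilpotent resolution. The usual definition of $W$ also breaks down for such objects. Infinitely many trees contribute to each arity and degree, and the cocompositions only take values in a completed tensor product.

In this paper we show that no hypothesis on arity one is needed, and that no completed tensor product is needed either.

\subsection{Summary of results}

Section~\ref{sec:background} contains the background on cooperads and cobimodules. We call an object \emph{fibrant} if maps into its underlying dg object extend along injective quasi-isomorphisms. This is the criterion used in the references above, except that we test it against all objects, conilpotent or not.

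\paragraph{Cubes of trees}
In Section~\ref{sec:cubes} we attach a cube to each tree with section. The left action of an operad on a bimodule involves all inputs at once, which is why levels are used in~\cite{CDI21}. We instead give the edges below the section a length in $[0,2]$. Length $0$ contracts the edge, length $1$ is used for grafting, and length $2$ composes everything between the edge and the section. The last operation is modeled on Ching's bar construction for left modules~\cite{Chi05}.

\paragraph{Resolutions of Hopf cooperads and cobimodules}
Polynomial forms on these cubes define an object $E$ whose cocompositions land in completed tensor products. In the spirit of Sweedler's finite dual~\cite{Swe69}, we let $W$ be the largest subobject of $E$ on which they land in ordinary tensor products. We write $\eB$ for the \emph{extended} bar construction, which is defined like the usual one but with the cofree object taken among all cooperads and cobimodules. Sections~\ref{sec:W} and~\ref{sec:bar} prove the following.

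\begin{thmintro}\label{thmA}
Let $\cP$ and $\cQ$ be arbitrary Hopf cooperads and let $M$ be a Hopf $(\cP\text{-}\cQ)$-cobimodule. There are Hopf cooperads $W\cP$, $W\cQ$ and a Hopf $(W\cP\text{-}W\cQ)$-cobimodule $WM$, depending functorially on these data, with the following properties.
\begin{enumerate}[(a),nosep]
\item They are fibrant, and there is a natural quasi-isomorphism $\eta:(\cP,M,\cQ)\to(W\cP,WM,W\cQ)$ which preserves the Hopf structures (Proposition~\ref{pro:fibrant} and Theorem~\ref{thm:qi}).
\item The primitive elements form two non-unital dg operads $\Sigma^{-1}\Prim W\cP$ and $\Sigma^{-1}\Prim W\cQ$ and a bimodule $\Prim WM$ over them. As dg objects, $W\cP$ and $W\cQ$ are the extended bar constructions of these operads, and (Theorem~\ref{thm:bar})
\[ WM\cong\eB[\Sigma^{-1}\Prim W\cP,\Sigma^{-1}\Prim W\cQ](\Prim WM). \]
\item Integration defines natural quasi-isomorphisms $W\cP\to\eB\Omega\cP$, $W\cQ\to\eB\Omega\cQ$ and (Theorem~\ref{thm:gamma})
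\[ \Gamma:WM\longrightarrow\eB[\Omega\cP,\Omega\cQ]\bigl(\Omega[\cP,\cQ](M)\bigr). \]
\item A $\Lambda$-structure on $(\cP,M,\cQ)$ induces $\Lambda$-structures on the resolution and on the bar-cobar construction, and $\eta$ and $\Gamma$ preserve them (Propositions~\ref{pro:W} and~\ref{pro:lambda}).
\end{enumerate}
\end{thmintro}

For 1-reduced cooperads, $\eB$ is the usual bar construction and $W\cP$ is the resolution of~\cite{FTW17}. Theorem~\ref{thmA} then gives the conclusions of~\cite{CDI21}, with our cubical $WM$ in place of the leveled one. (With our conventions the bimodule $\Prim WM$ is not desuspended.) We do not use the results of~\cite{CDI21}.

\paragraph{Strict models of simplicial operads and bimodules}
The proof does not require the input to be a strict cooperad. It therefore also removes the connectivity hypothesis from the existence of strict models in~\cite{Fre18,Wil24b}.

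\begin{thmintro}\label{thmB}
Let $X$ consist of two simplicial operads and a bimodule over them, in positive arities. Assume that the cohomology of each component is finite dimensional in each degree. Then there is a functorial fibrant object $W$, made of two Hopf cooperads and a Hopf cobimodule, with natural quasi-isomorphisms
\[ W\xrightarrow{\ \sim\ }E\xleftarrow{\ \sim\ }\Omega^*_{\mathrm{PL}}(X) \]
of Segal triples of CDGAs (Section~\ref{sec:segal}). Parts (b)--(d) of Theorem~\ref{thmA} hold for $W$ as well.
\end{thmintro}

This applies, for instance, to the $\mathrm{O}(n)$-framed little disks operad with its $\Lambda$-structure.

\paragraph{Method and scope}
The main point is that $W$ is large enough to have the cohomology of $E$. If it did not, the first nonzero cohomology group of $E/W$ would be a comodule over the degree zero cohomology of the unary operations. A cobar complex with coefficients in that coalgebra detects every such comodule, and we show that this complex does not distinguish $W$ from $E$. The argument follows the pattern of the Whitehead theorem for cotangent complexes.

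For associative algebras, the extended bar construction is due to Anel--Joyal~\cite{AJ13} and Guan--Lazarev~\cite{GL19}. Booth--Lazarev~\cite{BL23} proved that $C\to\eB\Omega C$ is an equivalence for every dg coalgebra $C$, which is the counterpart of our result in arity one and without products. A rectification theorem for non-conilpotent coalgebras over \emph{cofibrant} operads is proved in~\cite{PRY26}.

As in~\cite{CDI21}, our operads have one color, and nullary operations enter only through $\Lambda$-structures. We do not prove a version with arbitrary nullary operations, and we do not address the results of~\cite{CDI21} on spectra.

\paragraph{Notations and conventions}
The ground field $\K$ has characteristic zero. Complexes are $\mathbb Z$-graded with a differential of degree $+1$, and CDGAs are non-negatively graded. Cooperads are counital, and neither ``cooperad'' nor ``cofree'' implies conilpotence. All maps, subobjects and choices of splittings are equivariant for the relabeling of inputs; for splittings this is achieved by averaging. We write $\Fib(f)$ for the desuspended cone of a chain map $f$.

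\section{Cooperads, cobimodules and their Segal variants}\label{sec:background}

\subsection{Trees with section}

Our trees are finite, rooted and non-planar, with the root at the bottom. The leaves are labeled by a nonempty finite set, and every vertex has at least one input. Such trees have no nontrivial automorphisms, and we identify isomorphic trees. The root and the leaves are the \emph{outer edges}.

There are three \emph{sorts} of trees. In a $\sP$-tree, all vertices and edges have sort $\sP$, and we allow the \emph{trivial} tree with no vertex. The same goes for $\sQ$-trees. An $\sM$-tree has a set of marked vertices, the \emph{pearls}, which meets each path from a leaf to the root exactly once. Its vertices and edges have sort $\sP$ below this section and sort $\sQ$ above it.

Vertices other than pearls are \emph{ordinary}, and $|T|$ is the number of ordinary vertices of $T$. A \emph{unary vertex} always means an ordinary vertex $v$ with one input, and $T\setminus v$ is the tree in which it is erased. A tree is \emph{reduced} if it has no unary vertex. It is \emph{elementary} if it is a $\sP$- or $\sQ$-tree with two vertices, or an $\sM$-tree with one ordinary vertex.

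A \emph{corolla} is a tree with one vertex. The \emph{type} of $T$ is the corolla with the same sort and the same leaves. In each type there are finitely many reduced trees, and finitely many trees with a given value of $|T|$. Each vertex $s$ of a tree $S$ defines a corolla $c_s$. Given trees $T_s$ of type $c_s$, substitution produces a tree $T=S(T_s)$ of the same type as $S$. When all the $T_s$ are nontrivial, we call this presentation a \emph{decomposition} of $T$ with \emph{pieces} $T_s$.

\subsection{Triples and fibrancy}

An \emph{operadic triple} $X$ in a symmetric monoidal category consists of objects $X(c)$ indexed by corollas and of compositions
\[ X(T):=\bigotimes_{v}X(c_v)\longrightarrow X(c)\qquad(T\text{ of type }c). \]
These are the identity on corollas and are associative for substitution. This is the same as two operads and a bimodule, with the units given by the trivial trees. The dual structure has cocompositions $\Delta_T:D(c)\to D(T)$. We call it a \emph{graded}, \emph{dg} or \emph{Hopf triple} when it lives in graded vector spaces, complexes or CDGAs. All cocompositions are composites of counits and of elementary ones.

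Suppose that $c'$ is obtained from $c$ by keeping a nonempty set of leaves. A tree $T$ of type $c$ gives a tree $T'$ of type $c'$ by deleting everything that has no remaining leaf above it. In a cartesian category, a \emph{$\Lambda$-structure} on $X$ is a transitive system of maps $X(c)\to X(c')$ such that the induced maps $X(T)\to X(T')$ commute with compositions. For a Hopf triple, seen as an operadic triple in $\mathrm{CDGA}^{\mathrm{op}}$, this is the usual notion, and we write $u_*:D(c')\to D(c)$ for the structure maps. It also makes sense for a dg triple equipped with compatible elements $1\in D(c)$.

\begin{defi}
A dg triple $B$ is \emph{fibrant} if every morphism of dg triples $D\to B$ extends along every injective quasi-isomorphism $D\to D'$. A Hopf or $\Lambda$-triple is fibrant if its underlying dg triple is.
\end{defi}

By letting only one of the three components of $D$ vary, we see that both cooperads of a fibrant triple are fibrant, and that its cobimodule is fibrant among the cobimodules over them.

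\subsection{Segal triples and the cobar construction}\label{sec:segal}

We prove Theorems~\ref{thmA} and~\ref{thmB} together. From now on, $X$ is an operadic triple in a cartesian category and $A(T)$ is the CDGA attached to the product $X(T)$, in one of two situations:
\begin{enumerate}[(i),nosep]
\item $X$ is a Hopf triple, and $A(T)$ is the tensor product of its components;
\item $X$ is simplicial, with cohomology of finite type, and $A(T)=\Omega^*_{\mathrm{PL}}(X(T))$.
\end{enumerate}
For $T=S(T_s)$, composition and exterior product give maps
\[ \Delta:A(S)\to A(T),\qquad \mu:\bigotimes_sA(T_s)\to A(T). \]
The maps $\Delta$ are functorial, the maps $\mu$ are associative and commute with $\Delta$, and the trivial trees have value $\K$. Moreover, \emph{each $\mu$ is an injective quasi-isomorphism}. In case (ii), it is a quasi-isomorphism by the K\"unneth formula. It is injective because a polynomial form on a product of simplices is determined by its restriction to any top-dimensional simplex.

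We call a family of complexes with such maps $\Delta$ and $\mu$ a \emph{Segal triple}; compare~\cite{KW17,FG20}. A dg triple is a Segal triple in which the maps $\mu$ are isomorphisms.

For a unary vertex $v$, the projection $X(T)\to X(T\setminus v)$ induces an inclusion $A(T\setminus v)\to A(T)$. Labeling $v$ by the identity gives a retraction $\varepsilon_v$ of it. Let $\ov A(T)$ be the quotient of $A(T)$ by the images of these inclusions. The idempotents attached to the different $v$ commute, so
\begin{equation}\label{eq:split}
A(T)\cong\bigoplus_U\ov A(T\setminus U),
\end{equation}
where $U$ runs over the sets of unary vertices. For decompositions, $\Delta$ and $\mu$ pass to $\ov A$.

Let $\ori(T)$ be the tensor product of one line of degree $1$ for each ordinary vertex. The \emph{cobar construction} is
\[ \Omega A(c)=\bigoplus_{T\text{ nontrivial of type }c}\ori(T)\otimes\ov A(T). \]
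Its differential is the sum of the internal one and of all elementary cocompositions of one vertex. The generator of the new ordinary vertex is placed in front, with sign $+$ for a left coaction and $-$ otherwise. When an ordinary vertex is split, the upper vertex counts as the new one. Grafting with $\mu$ makes $\Omega A$ a non-unital operadic triple. In case (i), it consists of the augmentation ideals of $\Omega\cP$ and $\Omega\cQ$ and of the two-sided cobar construction $\Omega[\cP,\cQ](M)$.

\section{Cubes attached to trees}\label{sec:cubes}

\subsection{Coordinates and moves}

Define a commutative product on $[0,2]$ by
\[
s*t=\begin{cases}1-(1-s)(1-t)&\text{if }s,t\le1,\\ t&\text{if }s\le1\le t,\\ 2-(2-s)(2-t)&\text{if }1\le s,t.\end{cases}
\]
It is continuous and associative, $0$ is a unit, and $2$ is absorbing. On each of the four unit squares it is a polynomial map to $[0,1]$ or to $[1,2]$.

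\begin{defi}
The cube $\square_T$ has one coordinate $t_v$ for each ordinary vertex $v$ of $T$, except for the lowest vertex of a $\sP$- or $\sQ$-tree. The range of $t_v$ is
\begin{itemize}[nosep]
\item $[1,2]$ if $v$ is the lowest vertex of an $\sM$-tree;
\item $[0,2]$ if $v$ is any other $\sP$-vertex of an $\sM$-tree;
\item $[0,1]$ in all other cases.
\end{itemize}
We subdivide $[0,2]$ at $1$, so that $\square_T$ is a cubical complex. Its boundary is $\partial_0\cup\partial_1$. Here $\partial_0$ is the union of the faces $t_v=0$ and $t_v=2$, and $\partial_1$ is the union of the boundary faces $t_v=1$.
\end{defi}

A \emph{decorated tree} is a tree $T$ with a point of $\square_T$ and labels $(x_v)\in X(T)$. Labels are generalized elements, so the statements below are equalities of morphisms. We consider three \emph{moves}.
\begin{itemize}
\item \emph{Contraction.} If $t_v=0$, contract the edge below $v$ and compose the labels. The coordinate of the lower vertex, if it has one, is kept.
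\item \emph{Collapse.} If $t_v=2$, replace $v$ and all the $\sP$-vertices and pearls above it by a single pearl. Compose their labels and forget their coordinates.
\item \emph{Erasure.} If $v$ is unary and $x_v$ is the identity, erase $v$ and forget $t_v$. If the vertex $w$ directly above $v$ is ordinary, it receives the coordinate $t_v*t_w$, or no coordinate if $v$ had none.
\end{itemize}

\subsection{Grafting}

For $T=S(T_s)$, the \emph{grafting} map $\prod_s\square_{T_s}\to\square_T$ keeps all existing coordinates and sets the missing ones equal to $1$. It is an embedding onto a subcomplex, and it is associative for substitution. For a decomposition $\delta$, we denote this subcomplex by $\square_\delta$. In the presence of a $\Lambda$-structure, we delete leaves from a decorated tree by restricting the labels and forgetting the coordinates of the deleted vertices.

\begin{lmm}\label{lem:cubes}\leavevmode
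\begin{enumerate}[(1),nosep]
\item Two moves which apply to the same decorated tree lead to the same result after further moves.
\item Grafting carries a move in one of the $T_s$ to a move in $T$.
\item The complex $\partial_1\square_T$ is the union of the $\square_\delta$ such that $\delta$ has at least two pieces. Among the decompositions $\delta$ such that $\square_\delta$ contains a given cell, there is one which refines all the others.
\item Deletion of leaves is compatible with moves and with grafting.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) A collapse at $v$ absorbs any move made at a $\sP$-vertex above $v$. Apart from this case, contractions and collapses commute by the associativity of $X$. Erasures commute by the associativity of $*$. An erasure at $v$ otherwise interacts with a contraction or a collapse only when the latter is made at $v$ or directly above $v$. The results then agree by the unit axiom of $X$ and the identities $0*t=t$ and $2*t=2$.

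(2) This is clear except for an erasure next to an edge along which two pieces meet. In that case it follows from $s*t=t$ for $s\le1\le t$.

(3) Fix a point of $\square_T$. In a $\sP$- or $\sQ$-tree, and above the section of an $\sM$-tree, cut the edge below $v$ whenever $t_v=1$. Below the section, consider the $\sP$-vertices $v$ such that all coordinates on the path from $v$ down to the root, including $t_v$, are at most $1$. Put these vertices in $\sP$-pieces, and start a new piece at $v$ whenever $t_v=1$. What remains forms the $\sM$-pieces.

The point lies in the cube of this decomposition. Any decomposition whose cube contains the point can put only these vertices in $\sP$-pieces, and can start a $\sP$- or $\sQ$-piece only where we have started one. It is therefore coarser than ours. Finally, ours has at least two pieces exactly when the point lies in $\partial_1$.

(4) A move at a deleted vertex does not change the restricted decorated tree. A move at a surviving vertex restricts to the same move. For grafting, note that the lowest vertex of a piece survives as soon as any vertex of that piece does.
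\end{proof}

For a subcomplex $Y$ of a cube, let $\Omega^*(Y)$ be the CDGA of compatible families of polynomial forms on its cells. Let $\Omega^*(Y,Y')$ be the ideal of forms which vanish on $Y'$. The algebra of a cube is the tensor product of the algebras of its factors. Restriction to a subcomplex is surjective, by linear interpolation in each coordinate. All the maps above induce pullbacks of forms.

\section{Fibrant resolutions for Hopf cooperads and cobimodules}\label{sec:W}

\subsection{The completed construction}

\begin{defi}
Let $E(c)$ be the CDGA of families $\Phi_T\in A(T)\otimes\Omega^*(\square_T)$, indexed by the trees of type $c$, which are invariant under the moves. For a contraction or a collapse from $T$ to $T_1$, this means that $\Phi_T$ agrees with the pullback of $\Phi_{T_1}$ on the corresponding face. For an erasure, it means that $\varepsilon_v\Phi_T$ is the pullback of $\Phi_{T\setminus v}$ along $\square_T\to\square_{T\setminus v}$.

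More generally, $E(S)$ consists of the families of elements of $A(S(T_s))\otimes\Omega^*(\prod_s\square_{T_s})$, indexed by all choices of trees $T_s$, which are invariant under the moves in each $T_s$.
\end{defi}

We write $\ov\Phi$ for the family obtained by projecting from $A$ to $\ov A$. We say that $\Phi$ has \emph{weight} at least $w$ if the components of $\ov\Phi$ vanish whenever $|S(T_s)|<w$.

\begin{lmm}\label{lem:normal}
The map $\Phi\mapsto\ov\Phi$ identifies $E(S)$ with the space of families with values in $\ov A$ which are invariant under contractions and collapses. Let $\ov E(S)$ be the factor indexed by nontrivial trees $T_s$. Then $E(S)=\bigoplus_U\ov E(S\setminus U)$ as in~\eqref{eq:split}, the weight filtration is complete, and
\begin{equation}\label{eq:gr}
\gr^w\ov E(S)=\bigoplus_{\delta:\,T=S(T_s),\ |T|=w}\ov A(T)\otimes\Omega^*(\square_\delta,\partial_0).
\end{equation}
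\end{lmm}

\begin{proof}
We take $S$ to be a corolla; in general one argues in the same way in each variable. We rebuild $\Phi_T$ from $\ov\Phi$ by induction on $|T|$. Invariance under erasures prescribes the elements $\varepsilon_v\Phi_T$, and these are compatible by Lemma~\ref{lem:cubes}(1). By~\eqref{eq:split}, there is a unique $\Phi_T$ with these restrictions and with class $\ov\Phi_T$.

The defect of invariance of $\Phi_T$ under a contraction or a collapse is killed by every $\varepsilon_v$, by Lemma~\ref{lem:cubes}(1) and induction. So it vanishes if and only if its class in $\ov A(T)$ does. This proves the first assertion. Contractions and collapses never produce a trivial tree, which gives the direct sum decomposition.

Finally, the components of smaller weight prescribe $\ov\Phi_T$ on the faces of $\partial_0\square_T$. These values are compatible by Lemma~\ref{lem:cubes}(1), so they extend to $\square_T$. The extensions form a torsor under $\ov A(T)\otimes\Omega^*(\square_T,\partial_0)$, which gives~\eqref{eq:gr}.
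\end{proof}

By Lemma~\ref{lem:cubes}(2), pullback along grafting defines maps $\Delta$ on $E$. Exterior products define maps $\mu$. Let $\eta:A(S)\to E(S)$ send $a$ to the family of constant forms $\Delta a\otimes1$. It commutes with $\Delta$ and $\mu$. Taking the component where every $T_s$ is a corolla gives a retraction $\ev:E(S)\to A(S)$ of $\eta$.

\begin{pro}\label{pro:E}
The family $E$ is a Segal triple of CDGAs, and $\eta:A\to E$ is a quasi-isomorphism.
\end{pro}

\begin{proof}
If a piece $T_s$ is not a corolla, then $\square_{T_s}$ has a factor $[0,1]$ or $[1,2]$. The complexes $\Omega^*([0,1],0)$ and $\Omega^*([1,2],2)$ are acyclic. By~\eqref{eq:gr} and completeness, the kernel of $\ev$ is acyclic. Hence $\eta$ is a quasi-isomorphism, and so are the maps $\mu$ of $E$. They are injective because those of $A$ are, and because a tensor product of products of vector spaces embeds in the product of the tensor products.
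\end{proof}

\subsection{The Boardman--Vogt resolution}

\begin{defi}
A family of graded subspaces $D(c)\subset E(c)$ is \emph{closed} if $\Delta D(c)\subset\mu\bigl(\bigotimes_vD(c_v)\bigr)$ in $E(T)$, for every tree $T$ of type $c$. The \emph{Boardman--Vogt resolution} $W$ is the sum of all closed families. In case (i), we denote its three components by $W\cP$, $WM$ and $W\cQ$.
\end{defi}

\begin{pro}\label{pro:W}
The family $W$ is a Hopf triple, functorial in $X$. Every morphism from a graded or dg triple to $E$ factors through $W$; in case (i), this applies to $\eta$. A $\Lambda$-structure on $X$ induces one on $E$ and on $W$, compatibly with $\eta$.
\end{pro}

\begin{proof}
A sum of closed families is closed. A closed family is a graded triple, since $\mu$ is injective. The constants form a closed family. So do $W+dW$ and $W\cdot W$, because $\Delta$ and $\mu$ are maps of CDGAs. Thus $W$ is a Hopf triple. The image of a morphism from a graded triple is closed, which gives the factorization and the functoriality.

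Given a $\Lambda$-structure, let $(u_*\Phi)_T$ be the pullback of $\Phi_{T'}$ under the deletion of leaves. By Lemma~\ref{lem:cubes}(4), this family is invariant and $\Delta_Su_*=u_*\Delta_{S'}$. On the right-hand side, $u_*$ acts at the surviving vertices of $S$ and inserts $1$ at the others. So the span of the subspaces $u_*W$ is closed, and it is contained in $W$.
\end{proof}

\begin{rmk}
If $\cP$ and $\cQ$ are 1-reduced, then $\ov A(T)=0$ unless $T$ is reduced. The limits which define $E$ are then finite, so $W=E$, and $W\cP$ is the construction of~\cite{FTW17}.
\end{rmk}

Morphisms into $W$ can be built one tree at a time. By Lemma~\ref{lem:normal}, a morphism $\varphi$ from a graded triple $D$ to $W$ is a family of maps
\[ \varphi_T:D(c)\to\ov A(T)\otimes\Omega^*(\square_T)\qquad(T\text{ nontrivial}) \]
which is invariant under contractions and collapses and satisfies
\begin{equation}\label{eq:break}
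\varphi_T|_{\square_\delta}=\mu\circ\bigl(\textstyle\bigotimes_s\varphi_{T_s}\bigr)\circ\Delta_S
\end{equation}
for every decomposition $\delta:T=S(T_s)$. (The component on a trivial tree is the counit.) Order the trees by putting the $\sP$- and $\sQ$-trees before the $\sM$-trees, and then by $|T|$.

\begin{lmm}\label{lem:step}
Suppose that $\varphi$ is given on the trees before $T$ and satisfies these conditions there. Then the conditions on $\varphi_T$ amount to prescribing its restriction to the boundary, as a well-defined map $D(c)\to\ov A(T)\otimes\Omega^*(\partial\square_T)$. It is a chain map if $D$ is a dg triple and the earlier components are chain maps.
\end{lmm}

\begin{proof}
The moves prescribe $\varphi_T$ on $\partial_0$, as in Lemma~\ref{lem:normal}. If $\delta$ has at least two pieces, then they all come before $T$, so~\eqref{eq:break} prescribes $\varphi_T$ on $\square_\delta$. These cubes cover $\partial_1$.

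On a cell common to two of them, both values equal the one given by the finest decomposition of Lemma~\ref{lem:cubes}(3). This follows from the coassociativity of $D$ and from~\eqref{eq:break} for the pieces. On $\square_\delta\cap\partial_0$, the move takes place inside one piece. There the two values agree by the invariance of $\varphi$ on that piece and by~\eqref{eq:break} for the smaller tree.
\end{proof}

\begin{pro}\label{pro:fibrant}
The triple $W$ is fibrant.
\end{pro}

\begin{proof}
Let $D\to D'$ be an injective quasi-isomorphism. We extend $\varphi:D\to W$ by induction on trees. By Lemma~\ref{lem:step}, each step is a lifting problem between $D(c)\to D'(c)$ and the surjection $\ov A(T)\otimes\Omega^*(\square_T)\to\ov A(T)\otimes\Omega^*(\partial\square_T)$. Over a field, such a problem has a solution. We make it equivariant by averaging.
\end{proof}

\subsection{Primitive elements and cofreeness}

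Let $V(c)\subset\ov E(c)$ be the complex of families such that each $\ov\Phi_T$ vanishes on $\partial_1\square_T$. These are the elements killed by the counit and by all reduced cocompositions. Together with the constants they form a closed family, so $V=\Prim W$. The extension argument of Lemma~\ref{lem:step}, with the value zero on $\partial_1$, shows that the complete filtration of $V$ by weight has
\begin{equation}\label{eq:grV}
\gr^wV(c)=\bigoplus_{|T|=w}\ov A(T)\otimes\Omega^*(\square_T,\partial\square_T),
\end{equation}
the sum being over nontrivial trees. By splitting the filtrations, we get graded linear retractions $E\to V$ which preserve them.

\begin{pro}\label{pro:cofree}
Let $\pi:E\to V$ be any such retraction. Then $W$ is the cofree graded triple on $V$, with projection $\pi$. That is, for every graded triple $D$, the map $\varphi\mapsto\pi\varphi$ is a bijection from morphisms $D\to W$ to linear maps $D\to V$.
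\end{pro}

\begin{proof}
Fix $f:D\to V$ and follow the order on trees. Suppose that the components of $\varphi$ of weight less than $w$ are known, and that $\pi\varphi=f$ in these weights. By Lemma~\ref{lem:step} and~\eqref{eq:grV}, the admissible components of weight $w$ form a torsor under the linear maps $D\to\gr^wV$. Changing them by such a map changes $\pi\varphi$ by the same map, modulo weight $w+1$. Exactly one choice therefore gives $\pi\varphi=f$ modulo weight $w+1$.
\end{proof}

We need the shape of a cofree triple. For any graded collection $U$, let $G_\sP$ and $G_\sQ$ be the cofree graded coalgebras on its two unary components~\cite{Swe69,AJ13}. For an edge $e$, write $G_e$ for the one of the same sort as $e$.

\begin{lmm}\label{lem:cofree}\leavevmode
\begin{enumerate}[(1),nosep]
\item The cofree graded triple on $U$ is
\[ \cF(U)(c)=\bigoplus_{T\text{ reduced of type }c}U(T)\otimes\bigotimes_{e\text{ edge of }T}G_e, \]
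outer edges included. Its cocompositions cut edges and apply the coproducts of the $G_e$.
\item The maps $\pi^{\otimes}\Delta_S:\cF(U)(c)\to U(S)$, for all trees $S$, are jointly injective.
\item Every comodule over $G=G_\sP$ or $G_\sQ$ has an injective resolution of length at most one.
\end{enumerate}
\end{lmm}

\begin{proof}
(1) For a non-unary corolla $c$, the projection $\pi$ applies the counits to the summand $T=c$. A linear map $f:D\to U$ induces coalgebra maps $g$ from the unary components of $D$ to $G_\sP$ and $G_\sQ$. For a reduced tree $T$, insert one unary vertex on each edge and cocompose along the resulting tree. Then apply $f$ at the old vertices and $g$ at the new ones. By coassociativity, this defines a morphism $D\to\cF(U)$ which lifts $f$. The construction is natural in $D$ and gives the identity for $f=\pi$, so the lift is unique.

(2) Let $U_1$ be the space of cogenerators of $G$. The kernel $I$ of $G\to\prod_{k\ge0}U_1^{\otimes k}$ is a coideal killed by $\pi$. By cofreeness, the identity of $G$ factors through $G/I$, so $I=0$. The general case follows from (1).

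(3) Apply the universal property to matrix coalgebras. It shows that a comodule structure on $Y$ is the same as a map $\rho:Y\to U_1\otimes Y$ for which $Y$ is a union of finite dimensional stable subspaces. By (2), the comodule maps are the maps which commute with $\rho$. An extension of $Y'$ by $Y$ is thus described by a linear map $Y'\to U_1\otimes Y$. Every such map occurs, since the finiteness condition for the extension follows from those for $Y$ and $Y'$. Hence $\operatorname{Ext}^1(Y',-)$ preserves surjections, and quotients of injective comodules are injective.
\end{proof}

\subsection{The cohomology of the resolution}

Let $Z(c)=H^0(A(c))$. This is a dg triple concentrated in degree zero. It maps to $E$ through $\eta$, so it lies in $W$. Since $W\subset E$ are non-negatively graded, Proposition~\ref{pro:E} gives
\begin{equation}\label{eq:H0}
Z=H^0(W)=H^0(E).
\end{equation}
The unary components $Z_\sP$ and $Z_\sQ$ are coalgebras. For a corolla $c$, let $Z_c$ be the tensor product of one copy of $Z_\sP$ or $Z_\sQ$ for each outer edge, according to its sort. We define $\ov W(S)$ and $\ov Z(S)$ by dividing by the constants at the unary vertices.

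For $B=W$ or $E$, consider the cobar complex with coefficients
\[ \cK^m(B)(c)=\bigoplus_{\substack{S\text{ nontrivial of type }c\\ \dim\square_S=m}}\ori(S)\otimes Z_c\otimes\ov B(S),\qquad m\ge0, \]
where $\ori(S)$ only contributes signs. The column $m=0$ is indexed by the corolla, and the column $m=1$ by the elementary trees. The horizontal differential $\partial:\cK^m\to\cK^{m+1}$ is the sum of the elementary cocompositions, as in Section~\ref{sec:segal}, and of one \emph{outer term} for each outer edge. The outer term applies the coproduct to the factor of $Z_c$ on that edge, and grafts the inner tensor factor as a new unary vertex. Its sign is $-$ at the root and $+$ at a leaf. With the internal differential, we obtain first quadrant double complexes $\cK(W)\subset\cK(E)$.

\begin{lmm}\label{lem:exact}
For $B=W$ and for $B=E$, the $\partial$-cohomology of $\cK(B)(c)$ vanishes for $m>0$.
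\end{lmm}

\begin{proof}
\emph{Step 1: reduction to one tree.} Let $B=E$. A coalgebra is the union of its finite dimensional subcoalgebras, so we may replace the factors of $Z_c$ by finite dimensional ones. Each $\cK^m(E)(c)$ is then complete for the weight, and it suffices to treat the associated graded complex. The outer terms raise the weight. By~\eqref{eq:gr}, we are left with a sum of complexes $Z_c\otimes\ov A(T)\otimes C_T$, where
\[ C_T=\bigoplus_{\delta:\,T=S(T_s)}\ori(S)\otimes\Omega^*(\square_\delta,\partial_0) \]
and the differential restricts forms to finer decompositions.

Let $B=W$, so that $B\cong\cF(V)$ as a graded triple. If $c$ is a unary corolla of sort $\sP$, then $\cK^m(W)(c)=Z_\sP\otimes\ov G{}^{\otimes(m+1)}\otimes Z_\sP$ with $G=G_\sP$. Its cohomology for $m>0$ is $\operatorname{Cotor}^{m+1}_G(Z_\sP,Z_\sP)$, which vanishes by Lemma~\ref{lem:cofree}(3). The same holds for the sort $\sQ$.

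For the other corollas, Lemma~\ref{lem:cofree}(1) splits $\cK(W)(c)$ as a sum of complexes $V(T)\otimes C_T$ over the reduced trees. Here $C_T$ is a sum over the ways of cutting $T$ into pieces. An edge may be cut several times, which produces unary pieces labeled by $\ov G$. Dropping the sorts from the notation, a cut inner edge contributes $R$, and an outer edge contributes $R_0$ or its mirror image, where
\[ R=\bigoplus_{k\ge0}G\otimes\ov G{}^{\otimes k}\otimes G,\qquad R_0=\bigoplus_{k\ge0}Z\otimes\ov G{}^{\otimes k}\otimes G. \]
These are the standard cobar resolutions of the comodules $G$ and $Z$, with the $k$-th term in degree $k$.

In both cases, it remains to show that $C_T$ has no cohomology in positive degrees.

\emph{Step 2: the edges which are cut independently.} This covers all the edges of a $\sP$- or $\sQ$-tree, and the edges above the section of an $\sM$-tree. Each of them contributes a tensor factor to $C_T$. For $E$, an inner edge contributes the surjection $\Omega^*([0,1],0)\to\K$ given by evaluation at $1$, and an outer edge contributes $\K$. For $W$, an inner edge contributes the acyclic complex $\Fib(G\to R)$, and an outer edge contributes a resolution of $Z$. None of these factors has cohomology in positive degrees.

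\emph{Step 3: the part below the section.} Let $v$ be a $\sP$-vertex or a pearl of an $\sM$-tree, other than the lowest vertex. Consider the part of $T$ which starts with the edge below $v$ and ends at the section. Let $L^\sM_v$ be its contribution to $C_T$ when the parent of $v$ lies in an $\sM$-piece. No cut is then possible, so $L_v^\sM$ lies in degree zero. Let $L^\sP_v$ be its contribution when the parent lies in a $\sP$-piece. The left coaction gives a map $L^\sM_v\to L^\sP_v$, and we claim that it is a quasi-isomorphism.

For a pearl, this map is the identity of $\K$ if $B=E$, and $G\to R$ if $B=W$. Let $v$ be a $\sP$-vertex, and write $L^\sM_{>v}$ and $L^\sP_{>v}$ for the tensor products over its children. Suppose that the parent of $v$ lies in a $\sP$-piece. Then $v$ starts an $\sM$-piece, or lies in the piece of its parent, or starts a $\sP$-piece. These three cases give the three terms in the second formula below:
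\[ L^\sM_v=y\otimes L^\sM_{>v},\qquad L^\sP_v=\Fib\bigl((a\otimes L^\sM_{>v})\oplus(b\otimes L^\sP_{>v})\longrightarrow z\otimes L^\sP_{>v}\bigr). \]
The contributions of the edge below $v$ are
\[
\begin{array}{c|cccc}
 & y&a&b&z\\ \hline
B=E&\Omega^*([0,2],\{0,2\})&\Omega^*([1,2],2)&\Omega^*([0,1],0)&\K\\
B=W&G&R&G&R
\end{array}
\]
In the first row, the maps are restrictions and evaluations at $1$. In the second, they are identities and $G\to R$. In both rows, $y\to\Fib(a\oplus b\to z)$ is a quasi-isomorphism. The claim follows by induction from the section downwards.

Let $r$ be the lowest vertex. If it is a pearl, the part below the section contributes $\K$ or $R_0$. Otherwise it contributes $\Fib(a\otimes L^\sM_{>r}\to z\otimes L^\sP_{>r})$, with $R_0$ in place of $R$ when $B=W$. By the claim, this complex is quasi-isomorphic to $\Omega^*([1,2],\{1,2\})\otimes L^\sM_{>r}$, in degree zero, if $B=E$. It is acyclic if $B=W$.
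\end{proof}

The next lemma is where we use that $W$ is the \emph{largest} closed family.

\begin{lmm}\label{lem:kernel}
Every element of $\cK^0(E)(c)$ which is killed by $\partial$ belongs to $\cK^0(W)(c)$.
\end{lmm}

\begin{proof}
Let $Y(c)\subset\ov E(c)$ be spanned by the images of these cocycles under the linear forms on $Z_c$. Let $S$ be an elementary tree. The cocycle equation says that the reduced cocomposition along $S$ is, up to sign, a sum of outer terms. Hence $\Delta_SY$ lies in the image under $\mu$ of a sum of tensor products of $Y$ and $Z$. Elementary cocompositions and counits generate the others, so $Y+Z$ is closed. Thus $Y\subset W$.
\end{proof}

\begin{thm}\label{thm:qi}
The inclusion $W\to E$ is a quasi-isomorphism. Hence so are the maps $\ev:W(c)\to A(c)$ and, in case (i), the map $\eta:A\to W$.
\end{thm}

\begin{proof}
Suppose not. Let $j$ be the least integer such that $N(c):=H^j(E(c)/W(c))$ is nonzero for some $c$. We claim that, for every tree $S$, the complex $E(S)/W(S)$ has no cohomology below degree $j$, and that $\mu$ induces an isomorphism
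\begin{equation}\label{eq:linear}
\bigoplus_sN(c_s)\otimes\bigotimes_{s'\ne s}Z(c_{s'})\xrightarrow{\ \cong\ }H^j\bigl(E(S)/W(S)\bigr).
\end{equation}
To see this, we may replace $E(S)$ by $\bigotimes_sE(c_s)$. By~\eqref{eq:H0}, we can split the complexes as $E=Z\oplus E'$ and $W=Z\oplus W'$, where $W'\subset E'$ have cohomology only in positive degrees. Expand the tensor products. Consider a term with at least two primed factors. Its quotient has a finite filtration in which each subquotient contains one factor $E'/W'$ and another factor $E'$ or $W'$. Its cohomology therefore starts in degree $j+1$ or later. The terms with exactly one primed factor give~\eqref{eq:linear}.

Choose $c$ with $N(c)\ne0$. Take it of sort $\sP$ or $\sQ$ if possible, and with as few leaves as possible in its sort. Put $J^m=\cK^m(E)(c)/\cK^m(W)(c)$. By Lemmas~\ref{lem:exact} and~\ref{lem:kernel}, the rows of this first quadrant double complex are exact, so its total complex is acyclic. By the claim, its columns have no cohomology below degree $j$. In the spectral sequence which starts with the cohomology of the columns, the corner term
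\begin{equation}\label{eq:corner}
\ker\bigl(\partial:H^j(J^0)\to H^j(J^1)\bigr)
\end{equation}
therefore survives. It must be zero.

On the other hand, $H^j(J^0)=Z_c\otimes N(c)$. Let $S$ be elementary of type $c$. By the choice of $c$, a summand of~\eqref{eq:linear} can be nonzero only if $S$ consists of a copy of $c$ and of one unary vertex on an outer edge. So the cocompositions of $N(c)$ reduce to one coaction of $Z_\sP$ or $Z_\sQ$ for each outer edge. These coactions are counital, coassociative and commute with each other, because $\Delta$ is functorial and commutes with $\mu$.

The component of $\partial$ at an outer edge is, up to sign, the difference between the coproduct on that factor of $Z_c$ and the corresponding coaction on $N(c)$. The total coaction $N(c)\to Z_c\otimes N(c)$ thus takes values in~\eqref{eq:corner}. It is injective by counitality. Hence $N(c)=0$, a contradiction. The other assertions follow from Proposition~\ref{pro:E}.
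\end{proof}

\section{The Boardman--Vogt resolution and the extended bar-cobar construction}\label{sec:bar}

\subsection{The extended bar construction}

Let $\cO$ be a non-unital operadic triple of complexes. Write $s\cO$ for the collection in which the two operads are suspended and the bimodule is unchanged. The composition along an elementary tree $S$ gives a map $b_S:s\cO(S)\to s\cO(c)$ of degree one, with the signs of the bar construction. A \emph{twisting morphism} from a dg triple $D$ is a map $\kappa:D\to s\cO$ of degree zero such that
\begin{equation}\label{eq:twist}
\kappa d=d\kappa+\sum_{S\text{ elementary}}b_S\,\kappa^{\otimes}\Delta_S.
\end{equation}

Coderivations into a cofree triple correspond bijectively to their projections onto the cogenerators. This is the universal property, applied after tensoring the source with the coalgebra dual to $\K[\epsilon]/\epsilon^2$. So $\cF(s\cO)$ has a unique coderivation $d$ for which the projection satisfies~\eqref{eq:twist}. The projection of the coderivation $d^2$ vanishes by the axioms of $\cO$, as for the usual bar construction. Hence $d^2=0$.

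\begin{defi}
The \emph{extended bar construction} of $\cO$ is the dg triple $\eB\cO=(\cF(s\cO),d)$.
\end{defi}

It represents twisting morphisms. If the two operads vanish in arity one, then $G_\sP=G_\sQ=\K$ in Lemma~\ref{lem:cofree}, and we recover the usual bar and two-sided bar constructions.

\subsection{The bimodule of primitive elements}

Orient each coordinate interval in the increasing direction. Match the generator of $\ori(T)$ at $v$ with $dt_v$. For a $\sP$- or $\sQ$-tree, the generator at the lowest vertex cancels the suspension. We obtain a map of degree zero
\[ \textstyle\int:E(c)\longrightarrow s\Omega A(c),\qquad\Phi\longmapsto\sum_T\int_{\square_T}\ov\Phi_T. \]
The sum is finite, since only trees with $\dim\square_T\le\deg\Phi$ contribute. The map preserves the filtration by $|T|$.

\begin{lmm}\label{lem:stokes}
The restriction of $\int$ to $W$ is a twisting morphism. Its restriction to $V$ is a surjective chain map, whose kernel $I$ has a contracting homotopy which preserves the weight filtration.
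\end{lmm}

\begin{proof}
Apply the Stokes formula on $\square_T$. The faces $t_v=0$ give the terms of the cobar differential which split an ordinary vertex or use the right coaction, with sign $-$. On a face $t_v=2$, the form is pulled back from a cube of smaller dimension unless all the children of $v$ are pearls. In that remaining case, the face gives the left coaction term, with sign $+$.

By Lemma~\ref{lem:cubes}(3), $\partial_1\square_T$ is the union of the cubes $\square_\delta$ with $\delta:T=S(T_s)$ and $S$ elementary. These have codimension one and disjoint interiors. The integral over $\square_\delta$ is the corresponding component of $b_S\int^{\otimes}\Delta_S$, the sign of $b_S$ being that of the boundary orientation. This proves~\eqref{eq:twist}.

On $V$, the integrals over $\partial_1$ vanish, so $\int$ is a chain map. For each of our three intervals, the forms vanishing at both ends have cohomology $\K$ in degree one, detected by integration. By~\eqref{eq:grV}, the map $\gr V\to\gr s\Omega A$ is a surjective quasi-isomorphism. By completeness, $\int$ is surjective on $V$ and $\gr I$ is acyclic.

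Lift a contracting homotopy of $\gr I$ to a filtered map $h_0$ on $I$. The chain map $dh_0+h_0d$ induces the identity on $\gr I$, so it is invertible. Then $h=h_0(dh_0+h_0d)^{-1}$ is a filtered contracting homotopy.
\end{proof}

\begin{thm}\label{thm:bar}
The collection $s^{-1}V$ has a structure of non-unital operadic triple for which $\int:s^{-1}V\to\Omega A$ is a quasi-isomorphism of operadic triples and $W\cong\eB(s^{-1}V)$ as dg triples.
\end{thm}

\begin{proof}
Choose a filtered graded linear retraction $r:E\to I$, and put $\lambda=dhr+hrd$. This is a filtered chain map $E\to I$ which is the identity on $I$. The map
\[ \textstyle\pi=(\int,\lambda):E\longrightarrow s\Omega A\oplus I \]
restricts to an isomorphism of filtered complexes on $V$. We use it to identify $s^{-1}V$ with the product of $\Omega A$ and of $s^{-1}I$, the latter with zero compositions.

On $W$, the map $\pi$ is a twisting morphism, by Lemma~\ref{lem:stokes} and because $\lambda$ is a chain map. It induces a morphism of dg triples $W\to\eB(s^{-1}V)$. Since $\pi$ is also a filtered retraction of $E$ onto $V$, this morphism is an isomorphism by Proposition~\ref{pro:cofree}.
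\end{proof}

The structure on $V$ depends on the choices of $h$ and $r$. The comparison map below does not.

\subsection{Comparison with the bar-cobar construction}

Let $\Gamma:W\to\eB\Omega A$ be the morphism induced by the twisting morphism $\int$. In case (i), $\Gamma\eta$ is the unit of the bar-cobar adjunction.

\begin{thm}\label{thm:gamma}
The map $\Gamma$ is a natural surjective quasi-isomorphism of dg triples.
\end{thm}

\begin{proof}
Under the isomorphism of Theorem~\ref{thm:bar}, $\Gamma$ is induced by the projection $\Omega A\times s^{-1}I\to\Omega A$. So it has a section, and it is surjective in cohomology.

Project $\eB\Omega A(c)$ to the cogenerators and then to the summand $\ov A(c)$ of the corolla. This is a chain map, because neither the cobar terms nor the maps $b_S$ reach that summand. Together with the counit, it gives a chain map $\eB\Omega A(c)\to A(c)$ whose composite with $\Gamma$ is $\ev$. By Theorem~\ref{thm:qi}, $\Gamma$ is injective in cohomology.
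\end{proof}

\begin{pro}\label{pro:lambda}
If $X$ has a $\Lambda$-structure, then $\eB\Omega A$ has a unique $\Lambda$-structure which is preserved by $\Gamma$.
\end{pro}

\begin{proof}
Since $\Gamma$ is surjective, it suffices to show that its kernel is stable under the maps $u_*$. By Lemma~\ref{lem:cofree}(2), we have $\Gamma\Phi=0$ if and only if $\int_{\square_\delta}\ov\Phi_T=0$ for all trees $T$ and all their decompositions $\delta$. For a trivial tree, this integral is the counit.

Erasing a unary vertex, or deleting leaves, maps $\square_\delta$ to the cube $\square_{\delta'}$ of a decomposition of the smaller tree, by Lemma~\ref{lem:cubes}(2) and (4). The map acts piece by piece. On each piece, it either identifies the coordinates or lowers the dimension. So the integral over $\square_\delta$ of a pulled back form is either zero or its integral over $\square_{\delta'}$.

By~\eqref{eq:split}, $\Phi_T$ is the sum of the pullbacks of the $\ov\Phi_{T\setminus U}$. The case of erasures thus shows that $\Gamma\Phi=0$ if and only if $\int_{\square_\delta}\Phi_T=0$ for all $T$ and $\delta$. The case of deletions shows that this condition passes from $\Phi$ to $u_*\Phi$.
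\end{proof}

This completes the proof of Theorem~\ref{thmA}, which is case (i), and of Theorem~\ref{thmB}, which is case (ii).

\end{document}
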